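# Extremal metrics on compactified test configurations: a counterexample and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Sektnan and Spotti (arXiv:2110.07496) asserts that the total space of a smooth test configuration with cscK central fibre and "$\mathbb C^*$ discrepancy" is extremal in all sufficiently adiabatic classes. We show that this is false, by a short argument from Calabi's sign condition on holomorphic vector fields. It fails whenever the general fibre has discrete automorphism group, and whenever it is anticanonically polarised. We then prove the corrected statement: under the same hypotheses, the extremal metrics exist if and only if an explicit integral over the central fibre is negative. Both signs occur.

## 1. Introduction

Let $\pi:(\mathcal X,\mathcal L)\to\mathbb P^1$ be a compactified test configuration for a polarised manifold $(X,L)$ of dimension $n$, with $\pi$ a submersion. Its $\mathbb C^*$-action is generated by a holomorphic vector field $\xi$ with $\pi_*\xi=t\partial_t$. Away from the central fibre $X_0$ it is trivial:
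$$\mathcal X\setminus X_0=X\times\mathbb C_w,\qquad w=1/t,\qquad \xi=-w\partial_w .$$
Put $\mathcal L_k=\mathcal L+\pi^*\mathcal O(k)$. We assume throughout that

> $X_0$ has a constant scalar curvature Kähler (cscK) metric $\omega_0\in2\pi c_1(\mathcal L|_{X_0})$, and $X\not\cong X_0$.

Let $\mathbb T$ be a maximal compact torus of the reduced automorphism group of $\mathcal X$ containing the circle generated by $\xi$. Then $\mathbb T=T\times S^1$, where $T$ preserves every fibre. We take $\omega_0$ to be $\mathbb T$-invariant.

The *$\mathbb C^*$ discrepancy* condition of [SS, §4.5] says that a maximal torus of $X_0$ is a torus of $X$ times the $\mathbb C^*$ of the test configuration, and acts on $\mathcal X$. We use it in the following form:

> **(D)** $\mathbb T$ restricts to a maximal torus of the reduced automorphism group of $X_0$.

**The claim** [SS, Theorem 1.1]. *Under the $\mathbb C^*$ discrepancy condition, $c_1(\mathcal L_k)$ contains an extremal metric for all $k\gg0$.*

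My aim was to give a simpler proof of this claim. **No proof is possible, because the claim is false.** This paper disproves it and determines exactly when its conclusion holds. References to [SS] are to the October 2021 version; I have not been able to consult later versions.

### Previous results

Canonical metrics in adiabatic classes were constructed by Hong [H], Fine [Fi] and Dervan–Sektnan [DS] for fibrations with cscK fibres. Product test configurations are semisimple principal fibrations, for which the problem reduces to the fibre [AJL]. Ortu [O] treats semistable fibres, assuming a solution of an optimal (or extremal) symplectic connection equation and a lifting hypothesis on automorphisms. I know of no earlier counterexample to the claim, and no earlier correction of it.

### New results

Let $\mu$ be the probability measure on $X_0$ proportional to $\omega_0^n$, and let $E(f,g)=-\int g\,\Delta f\,d\mu$ be the Dirichlet form. Let $h$ be the potential of $\xi|_{X_0}$ given by the linearisation of $\mathcal L$. Let $\mathcal P$ be the span of the constants and the potentials of $T$ on $X_0$.

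Write $h^\perp$ for the component of $h$ orthogonal to $\mathcal P$ in $L^2(\mu)$. For $k>\max h$, write $h_k$ for the component orthogonal to $\mathcal P$ in $L^2((k-h)\mu)$. Define
$$\sigma(k)=E(h,h_k)-\int_{X_0}h_k\,d\mu,\qquad \sigma_\infty=E(h,h^\perp).$$
Then $\sigma$ is a rational function of $k$, and $\sigma(k)\to\sigma_\infty$ as $k\to\infty$.

**Theorem A.** *If $k>\max h$ and $c_1(\mathcal L_k)$ contains an extremal metric, then $\sigma(k)<0$.*

**Corollary B.** *Suppose that $\operatorname{Aut}(X,L)$ contains no $\mathbb C^*$, or that $L=-K_X$. Then for all $k\gg0$ the class $c_1(\mathcal L_k)$ contains no extremal metric.*

**Theorem C.** *Assume (D). For all $k\gg0$, the class $c_1(\mathcal L_k)$ contains an extremal metric if and only if $\sigma(k)<0$.*

Sections 3 and 4 contain the disproof, which needs no perturbation theory. Section 5 proves Theorem C. Section 6 gives examples with $\sigma_\infty<0$. No result of [SS] is used.

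## 2. Conventions and standard facts

For $\omega=ig_{j\bar l}\,dz^j\wedge d\bar z^l$ put
$$\Delta f=g^{j\bar l}f_{j\bar l},\quad \operatorname{grad}f=g^{j\bar l}f_{\bar l}\,\partial_j,\quad \mathcal D=\bar\partial\operatorname{grad},\quad S=\Lambda_\omega\operatorname{Ric}.$$
The metric $\omega_{FS}=i\partial\bar\partial\log(1+|t|^2)$ has $S=2$. We write $S_0=S(\omega_0)$.

A *potential* of a holomorphic vector field $W$ is a function $f$ with $W=\operatorname{grad}f$. If locally $\omega=i\partial\bar\partial\phi$, then $f-W\phi$ is holomorphic. Hence, if $W_1,W_2$ have potentials $f_1,f_2$, then $[W_1,W_2]$ has potential $W_1f_2-W_2f_1$.

We identify the Lie algebra of a torus with a space of holomorphic fields that have real potentials for invariant metrics. Let $\mathfrak t$ and $\hat{\mathfrak t}=\mathfrak t\oplus\mathbb R\xi$ be the Lie algebras of $T$ and $\mathbb T$. Define $\chi:\hat{\mathfrak t}\to\mathbb R$ by $\pi_*\zeta=\chi(\zeta)\,t\partial_t$. Lift $\mathbb T$ to a power of $\mathcal L$, and let $m_\zeta$ be the resulting potential of $\zeta$ on $X_0$. Thus $m_\xi=h$.

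We use the following facts about compact Kähler manifolds.

* **(F1)** [LS] A holomorphic vector field has a potential if and only if it has a zero, and if and only if every holomorphic $1$-form annihilates it. These fields generate the reduced automorphism group.
* **(F2)** [C] The Hamiltonian isometries of an extremal metric form a maximal compact subgroup of the reduced automorphism group.
* **(F3)** [Fu, FM] Let $f_1,f_2$ be the mean-zero potentials of two elements of a torus. Then $\int Sf_1$ and $\int f_1f_2$ do not depend on the invariant metric in a given Kähler class.
* **(F4)** [Sz2, Ch. 4] The operator $\mathbb L=\mathcal D^*\mathcal D$ is
$$\mathbb Lf=\Delta^2f+R^{j\bar l}f_{j\bar l}+(\operatorname{grad}f)(S).$$
The variation of $S$ in the direction $i\partial\bar\partial f$ is $-\mathbb Lf+(\operatorname{grad}f)(S)$.

## 3. The obstruction

### 3.1 An extra vector field

**Lemma 1.**

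(a) *Every holomorphic vector field on $\mathcal X$ descends to $\mathbb P^1$ and is tangent to $X_0$.*

(b) *Restriction to $X_0$ is injective on $\hat{\mathfrak t}$. In particular $h^\perp\ne0$.*

(c) *The field $V=t\xi$ is holomorphic on all of $\mathcal X$ and has a potential. It commutes with $\mathfrak t$, and $[\xi,V]=V$.*

*Proof.* (a) The field descends because the fibres are compact and connected. If its image did not vanish at $0$, its flow would identify $X_0$ with $X$.

(b) Suppose $\zeta|_{X_0}=0$. Then $\zeta/t$ is holomorphic on $\mathcal X$ and projects to $\chi(\zeta)\partial_t$, so $\chi(\zeta)=0$ by (a). The linearisation of $\zeta$ at a point of $X_0$ is therefore nilpotent. It is also semisimple, so it vanishes. A Killing field with vanishing $1$-jet is zero.

(c) On $X\times\mathbb C_w$ we have $V=-\partial_w$, and $V$ vanishes on $X_0$. The brackets are immediate. ∎

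Given a $\mathbb T$-invariant Kähler metric on $\mathcal X$, let $H$ be the projection of a potential of $\xi$ orthogonal to the constants and to the potentials of $T$. By (F3), the $L^2$ product $\langle S,H\rangle$ depends only on the Kähler class.

**Lemma 2.** *If the class contains an extremal metric, then $\langle S,H\rangle>0$.*

*Proof.* This is the argument of Calabi's structure theorem [C], applied to $V$.

By (F2) we may assume the extremal metric is $\mathbb T$-invariant. The field $\eta=\operatorname{grad}S$ commutes with $\mathbb T$, so it lies in $\hat{\mathfrak t}$ by maximality. Hence
$$\eta\in a\xi+\mathfrak t,\qquad a=\langle S,H\rangle/\|H\|^2,\qquad [\eta,V]=aV.$$

Let $f$ be the complex mean-zero potential of $V$. Since $\mathbb Lf=0$, (F4) gives
$$\overline{\mathbb L\bar f}=\overline{\mathbb L\bar f}-\mathbb Lf=\eta(f)-V(S).$$
The right side is a potential of $[\eta,V]=aV$, and the left side has mean zero. So both equal $af$, and
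$$a\|f\|^2=\|\mathcal D\bar f\|^2\ge0 .$$

Suppose $a=0$. Then $\operatorname{Re}f$ and $\operatorname{Im}f$ are potentials of holomorphic fields. So $V$ lies in the complexified Lie algebra of the compact group $K$ of Hamiltonian isometries. By Lemma 1(a), $K$ acts on $\mathbb C_w$ as a compact group of affine maps containing the rotations about $w=0$. Such a group consists of these rotations only. This contradicts $\pi_*V=-\partial_w$. ∎

### 3.2 Computing $\langle S,H\rangle$

We degenerate $\mathcal X$ to a fibre bundle, as suggested in [SS, Remark 4.18]. Let $\mathcal X^\circ=\pi^{-1}(\mathbb C)$, and for real $s$ put
$$Z_s=\{(z_0,z_1,p)\in(\mathbb C^2\setminus0)\times\mathcal X^\circ:\ \pi(p)=sz_0\}/\mathbb C^*,$$
where $\mathbb C^*$ acts diagonally. This is a smooth family of manifolds fibred over $\mathbb P^1$, with base coordinate $t=z_0/z_1$. The bundle $\mathcal L$ descends to it. The torus $\mathbb T$ acts on each $Z_s$: $T$ acts on $p$, and $\xi$ acts as $-z_1\partial_{z_1}$.

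The charts $z_1=1$ and $z_0=1$ show that $Z_1=\mathcal X$. For $s\ne0$, the map $p\mapsto s\cdot p$ is an equivariant polarised isomorphism $Z_1\to Z_s$. The manifold $Z_0$ is an $X_0$-bundle over $\mathbb P^1$.

Let $e^{-\phi}$ be a $\mathbb T$-invariant metric on $\mathcal L$ near $X_0\subset\mathcal X^\circ$ whose curvature restricts to $\omega_0$. For a rotation-invariant function $u:\mathbb P^1\to\hat{\mathfrak t}$, put
$$U(z)=u([z])-\xi\log|z|^2,\qquad \Phi_u(z,\cdot)=(e^{U(z)/2})^*\phi .$$
Here $e^\zeta$ is the time-one holomorphic flow of $\zeta$. The metric $\Phi_u$ is invariant under the diagonal $\mathbb C^*$, so it descends to $\mathcal L\to Z_s$ for small $s$. Call its curvature $\omega_u$. We regard an invariant function $g$ on $X_0$ as the function $g(e^{U/2}p)$ on $Z_0$.

**Lemma 3.** *Let $\beta$ be a Kähler form on $\mathbb P^1$. Define $F:\mathbb P^1\to\hat{\mathfrak t}$ by $F\beta=\xi\,\omega_{FS}-i\partial\bar\partial u$, and put $v=k-m_F$. On $Z_0$, the form $\Omega=\omega_u+k\beta$ has vertical part $\omega_0$ and horizontal part $v\beta$. With $\Delta$ the Laplacian of $X_0$,*
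$$S(\Omega)=S_0+k^{-1}\big(S(\beta)+2\Delta m_F\big)+O(k^{-2}).\tag{1}$$
*If $u=0$, $\beta=\omega_{FS}$ and $k>\max h$, then exactly*
$$S(\Omega)=S_0+\frac{2+2\Delta h}{k-h}.\tag{2}$$

*Proof.* This is a standard bundle computation; compare [AJL]. Near a given base point, a holomorphic change of trivialisation $p\mapsto e^{g(t)}p$, with $g$ valued in $\hat{\mathfrak t}\otimes\mathbb C$, makes $U$ and $dU$ vanish at that point. Then $\Phi_u=\phi+m_U+O(|U|^2)$. Along the fibre over that point we get $\omega_u=\omega_0-m_F\beta$.

The same computation applies to any invariant Hermitian line bundle on $X_0$. For $-K_{X_0}$, the function $m_\zeta$ is replaced by $-\Delta m_\zeta$. Since $\Omega^{n+1}=(n+1)v\,\omega_0^n\wedge\beta$, we obtain along this fibre
$$\operatorname{Ric}\Omega=\operatorname{Ric}\omega_0+(\Delta m_F)\beta+\operatorname{Ric}\beta-i\partial\bar\partial\log v .$$
Taking the trace,
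$$S(\Omega)=S_0-\Delta\log v+v^{-1}\Big(S(\beta)+\Delta m_F-\Lambda_\beta(i\partial\bar\partial\log v)_{\rm hor}\Big).$$
This gives (1).

Now let $u=0$ and $\beta=\omega_{FS}$, so that $F=\xi$ and $v=k-h$. The computation for the trivial line bundle gives
$$\Lambda_\beta(i\partial\bar\partial\log v)_{\rm hor}=-\xi(\log v)=|\xi|^2/v .$$
Also $-\Delta\log v=\Delta h/v+|\xi|^2/v^2$. This gives (2). ∎

**Proof of Theorem A.** Take $u=0$ and $\beta=\omega_{FS}$. Then $\Omega$ is Kähler on $Z_0$, hence on $Z_s$ for small $s$. By (F3), $\langle S,H\rangle$ is constant for $s\ne0$, so by continuity we may compute it on $Z_0$. After dividing by a fixed constant, the volume form there is $v\,d\mu\,dA$, where $dA$ is the round probability measure on $\mathbb P^1$.

Put $\theta=|z_0|^2/|z|^2-\frac12$, so that $\int\theta\,dA=0$. A potential of $\xi$ on $Z_0$ is
$$-z_1\partial_{z_1}\big(\Phi_0+k\log|z|^2\big)=-v\,\frac{|z_1|^2}{|z|^2}=v\theta+\frac h2-\frac k2 .$$
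The constants and the potentials of $T$ span $\mathcal P$. The term $v\theta$ is orthogonal to every invariant function coming from $X_0$. Hence $H=v\theta+h_k/2$, and (2) gives
$$\langle S,H\rangle=\int_{X_0}(1+\Delta h)\,h_k\,d\mu=-\sigma(k).\tag{3}$$
Now apply Lemma 2. ∎

**Proof of Corollary B.** If $\operatorname{Aut}(X,L)$ contains no $\mathbb C^*$, then $T$ is trivial and $\sigma_\infty=E(h,h)$. If $L=-K_X$, then $\omega_0$ is Kähler–Einstein, so $\Delta h+h$ is constant and $\sigma_\infty=\int(h^\perp)^2d\mu$. In both cases $\sigma_\infty>0$ by Lemma 1(b). ∎

*A check on the signs.* Take $X_0=\mathbb P^1$ with the field $y\partial_y$. Then $Z_0$ is the first Hirzebruch surface and $\Delta h=-2h+\text{const}$. By (2), the extremal field is $-\frac4k\,y\partial_y$ to leading order. It acts on the unipotent fields $z_i\partial_y$ with positive weight, as the identity in Lemma 2 requires of Calabi's extremal metrics on this surface.

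## 4. Counterexamples

Let $C$ be a curve of genus $g\ge2$, and let $A$ be a nontrivial line bundle of degree $0$ on $C$. Since $h^1(A)=g-1$, we may choose $0\neq e\in H^1(C,A)$. On $C\times\mathbb P^1$ take the extension
$$0\to A\boxtimes\mathcal O(1)\to\mathcal E\to\mathcal O\to0$$
with class $e\otimes z_0$. Let $\mathcal X=\mathbb P(\mathcal E)$, relatively polarised by $\mathcal O_{\mathbb P(\mathcal E)}(1)$ plus a line bundle of positive degree on $C$. The action scaling $z_1$ makes $\mathcal X$ a smooth compactified test configuration.

Its central fibre is $X_0=\mathbb P(A\oplus\mathcal O)$. This is a flat unitary $\mathbb P^1$-bundle, so it has a locally product cscK metric in every Kähler class. Since $H^0(A^{\pm1})=0$, its connected automorphism group is $\mathbb C^*$.

Its general fibre is $X=\mathbb P(\mathcal E_e)$, where $\mathcal E_e$ is the nonsplit extension with class $e$. Any endomorphism of $\mathcal E_e$ preserves $A$. After subtracting a scalar it factors through a map $\mathcal O\to\mathcal E_e$, and $H^0(\mathcal E_e)=0$. So $\mathcal E_e$ is simple and $\operatorname{Aut}(X)$ is discrete.

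Finally, $\mathbb C^*$ acts on the deformation class $e$ with weight $\pm1$, so with trivial stabiliser. All hypotheses of [SS, Theorem 1.1] therefore hold. **By Corollary B, this threefold has no extremal metric in $c_1(\mathcal L_k)$ for $k\gg0$.**

Corollary B applies to every smooth degeneration of $X$ to a cscK manifold $X_0\not\cong X$, so changing the test configuration does not help. It also rules out all the examples of [SS, §6], from the Fano families 2.24, 3.10 and 4.13, since they are anticanonically polarised.

*Where the argument of [SS] fails.* The construction of approximate solutions in [SS, Proposition 4.8] inverts the fibrewise operator $\mathbb L_{\omega_0}$ modulo holomorphy potentials of $\mathcal X$. But the cokernel of this fibrewise operator contains $\psi h$ for every function $\psi$ on the base, so it is infinite-dimensional. The omitted part of the equation is (6) below, which is not always solvable.

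*Product configurations.* For these, which the discrepancy condition excludes, the conclusion of the claim does hold. There $\mathcal X=Z_0$, and (2) is valid for any invariant metric $\omega$ on $X_0$, with $S(\omega)$ in place of $S_0$. Work with metrics invariant under a maximal torus of $X_0$. The implicit function theorem on $X_0$, with parameter $1/k$, makes the right side of (2) a potential of that torus, as in [LS].

## 5. Proof of Theorem C

Necessity is Theorem A. A rational function has constant sign for large $k$. So we assume (D) and that $\sigma(k)<0$ for all large $k$. In particular $\sigma_\infty\le0$.

We construct a solution to infinite order in $\varepsilon=1/k$ and then perturb it. This scheme is Fine's [Fi]. The splitting of functions in Step 3 follows [DS], and coupling the deformation parameter to $1/k$ follows [O].

### Step 1. Invariant vector fields

Put $\mathcal Q=\mathcal P\oplus\mathbb Rh$.

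**Lemma 4.** *The $T$-invariant holomorphic fields with potentials on $X_0$ are exactly those of $\hat{\mathfrak t}\otimes\mathbb C$. The same is true of the $\mathbb T$-invariant holomorphic fields with potentials on $\mathcal X$.*

*Proof.* On $X_0$ the operator $\mathbb L$ is real, so it suffices to treat real potentials. The $T$-invariant ones of mean zero form a compact Lie algebra $\mathfrak z$. By (D), $\hat{\mathfrak t}$ is maximal abelian in $\mathfrak z$, and its hyperplane $\mathfrak t$ is central.

Suppose $\mathfrak z\ne\hat{\mathfrak t}$. Then $\mathfrak z=\mathfrak t\oplus[\mathfrak z,\mathfrak z]$. This splitting is orthogonal for every invariant inner product, in particular for both $L^2(\mu)$ and $E$. Hence $\sigma_\infty=E(h^\perp,h^\perp)>0$, a contradiction.

Now let $W$ be a $\mathbb T$-invariant field with a potential on $\mathcal X$. By Lemma 1(a) and the first part, we can subtract an element of $\hat{\mathfrak t}\otimes\mathbb C$ so that $W|_{X_0}=0$. If $W\ne0$, write $W=t^jW'$ with $j\ge1$ and $W'|_{X_0}\neq0$. The field $W'$ is holomorphic on $\mathcal X$, is $T$-invariant, and vanishes over $\infty$. So $W'|_{X_0}\in\hat{\mathfrak t}\otimes\mathbb C$ as well. This contradicts $[\xi,W']=-jW'$. ∎

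### Step 2. Metrics on the fibres

Embed $\mathcal X^\circ$ equivariantly in $\mathbb P^M\times\mathbb C$ by a power of $\mathcal L$, with the torus acting diagonally. Radial parallel transport for the Fubini–Study form gives a real-analytic, $\mathbb T$-equivariant trivialisation $\mathcal X^\circ\cong X_0\times\mathbb C$. We use it to identify functions on the fibre $X_t$ with functions on $X_0$. The next lemma is a one-parameter form of the reduction in [Sz1].

**Lemma 5.** *The metric $\phi$ of §3.2 can be chosen so that its curvature forms $\omega_t$ on $X_t$ satisfy*
$$S(\omega_t)=S_0+|t|^{2d}\,\nu(|t|^2)$$
*for small $t$. Here $d\ge1$ is an integer, $\nu$ is smooth with values in $\mathcal Q$, and $\nu(0)=-c\,h^\perp$ with $c>0$.*

*Proof.* Start from the Fubini–Study metric on each fibre, corrected by the fixed Kähler potential that gives $\omega_0$ at $t=0$. We seek a further $T$-invariant Kähler potential $\varphi_t\perp\mathcal Q$, and $q_t\in\mathcal Q$, such that $S(\omega_t)=S_0+q_t$.

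This equation is real-analytic in $(t,\varphi,q)$, with $\varphi\in C^{4,\alpha}$. Its linearisation at the origin is $(\varphi,q)\mapsto-\mathbb L\varphi-q$, an isomorphism by Lemma 4. The implicit function theorem gives a unique small solution, analytic in $t$ and smooth by elliptic regularity. By uniqueness it is $S^1$-equivariant. Since $S^1$ fixes $\mathcal Q$ pointwise, $q_t$ is an analytic function of $|t|^2$.

Let $\omega=i\partial\bar\partial\phi$ on the total space, and let $Y$ be the $\omega$-horizontal lift of $\partial_t$. Let $h_t$ be the restriction to $X_t$ of the $\omega$-potential of $\xi$. Its fibrewise gradient is $\xi-tY$. Let $\mu_t$ be the normalised volume form of $\omega_t$.

The pull-backs $(e^{\rho\xi/2})^*\phi|_{X_1}$ form a path of metrics on $X$. With $t=e^{\rho/2}$, this path has $\dot\phi=h_t$ and $\ddot\phi-|\partial\dot\phi|^2=t^2|Y|^2_\omega$, where $|Y|_\omega^2$ is a smooth function, possibly negative. The $\rho$-derivative of the Mabuchi energy along the path is $I(t)=-\int h_tq_t\,d\mu_t$. The usual second variation formula, which follows from (F4), reads
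$$\tfrac t2I'(t)=\|\mathcal Dh_t\|^2-t^2\int|Y|^2_\omega\,q_t\,d\mu_t.\tag{4}$$

If $q_t\equiv0$, then (4) shows that $Y$ is holomorphic along every fibre. Parallel transport is then a biholomorphism $X_0\to X_t$, which is excluded. So $q_t=|t|^{2d}\nu(|t|^2)$ with $d\geq1$ and $\nu(0)\ne0$.

The Futaki invariants of $T$ on $X_t$ are independent of $t\ne0$ by (F3), and they tend to $0$ as $t\to0$. So $q_t$ is orthogonal to the constants and to the potentials of $T$ on $X_t$. Dividing by $|t|^{2d}$ and letting $t\to0$ gives $\nu(0)\perp\mathcal P$. Hence $\nu(0)=-ch^\perp$ with $c\ne0$. Now (4) becomes
$$d\,c\,\|h^\perp\|^2\,t^{2d}+O(t^{2d+1})=\|\mathcal Dh_t\|^2\ge0,$$
so $c>0$. ∎

### Step 3. A formal solution

Let $N=S^3\times_{S^1}X_0$. Given $u$, we identify $Z_s$ with $N$ by
$$[z,p]\mapsto\big[z,\operatorname{pr}_{X_0}(e^{u/2}p)\big],\qquad|z|=1 .$$
By Lemma 5, the fibrewise scalar curvature of $\omega_u$ on $Z_s$ is $S_0+s^{2d}G$, where
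$$G=\gamma^d\,\nu(s^2\gamma),\qquad \gamma=e^{\chi(u)}\gamma_0,\qquad \gamma_0=|z_0|^2/|z|^2 .$$

For invariant functions $b$ on $\mathbb P^1$ and $r$ on $N$, put $\beta=\omega_{FS}+i\partial\bar\partial b$ and
$$\Omega=\omega_u+\varepsilon^{-1}\beta+\varepsilon\, i\partial\bar\partial r\qquad\text{on }Z_s .$$
The forms $\varepsilon\Omega^n$ and $\varepsilon\Omega^{n+1}$ are polynomial in $\varepsilon$, and the second is a volume form at $\varepsilon=0$. So $S(\Omega)$ extends smoothly across $\varepsilon=0$, where it equals the fibrewise scalar curvature. Therefore
$$R=\varepsilon^{-1}\big(S(\Omega)-S_0-s^{2d}G\big)$$
is smooth near $(s,\varepsilon)=(0,0)$.

Let $\theta_b=\theta+t\partial_tb$ be the potential of $t\partial_t$ for $\beta$. For $\zeta\in\hat{\mathfrak t}$, an $\Omega$-potential of $\zeta$ is
$$f_\zeta=\zeta(\Phi_u+\varepsilon r)+\varepsilon^{-1}\chi(\zeta)\theta_b,$$
where the first term is defined using the linearisation. For $q=\kappa+m_\tau\in\mathcal P$ and $a\in\mathbb R$, put $\ell=\kappa+f_\tau+a\varepsilon f_\xi$. This is also smooth across $\varepsilon=0$.

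Introduce one more real unknown $\lambda$. Write $\mathbf x=(b,u,r,q,a,\lambda)$ and define
$$\Psi(s,\varepsilon;\mathbf x)=R+\lambda G-\ell .$$
**If $s^{2d}=\varepsilon\lambda$, then $\Psi=0$ is the extremal equation $S(\Omega)=S_0+\varepsilon\ell$.** For now we treat $s$ and $\varepsilon$ as independent. By (1) and (F4),
$$\Psi(0,0;\mathbf x)=S(\beta)-a\theta_b-q+2\Delta m_F-c\lambda\gamma^dh^\perp-\mathbb L_0r,$$
where $\mathbb L_0$ is the operator $\mathbb L$ of $X_0$, acting fibrewise.

Split the invariant functions on $N$ into three summands:

1. functions on the base;
2. functions that lie fibrewise in $\mathcal Q$ and have fibrewise mean zero;
3. functions fibrewise orthogonal to $\mathcal Q$.

By Lemma 4, $\mathbb L_0$ is invertible on the third summand.

**Lemma 6.** *The map $\Psi(0,0;\cdot)$ has a zero $\mathbf x_0$ with $b=r=a=0$. Its linearisation at $\mathbf x_0$ is surjective onto the smooth invariant functions.*

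*Proof.* With $b=r=a=0$, the third component vanishes. The first vanishes if $q$ has mean $2$.

Regard $E$ and the $L^2(\mu)$ product $(\cdot,\cdot)$ as inner products on $\hat{\mathfrak t}$, using mean-zero potentials. Put $c'=c\|h^\perp\|^2$. The second component vanishes if and only if
$$2E(\Delta_{FS}u-\xi,\zeta)-c'\lambda\gamma^d\chi(\zeta)-(\tau,\zeta)=0\qquad\text{for all }\zeta\in\hat{\mathfrak t}.\tag{5}$$
Let $\xi_*\in\xi+\mathfrak t$ be $E$-orthogonal to $\mathfrak t$. Put $E_*=E(\xi_*,\xi_*)>0$ and take $u=\psi\xi_*$. For $\zeta\in\mathfrak t$, equation (5) just determines the constant $\tau\in\mathfrak t$. For the element $\zeta$ with potential $h^\perp$, it is the vortex equation
$$2E_*\Delta_{FS}\psi-c'\lambda\,\gamma_0^d\,e^{d\psi}=2\sigma_\infty.\tag{6}$$

If $\sigma_\infty=0$, take $\lambda=0$ and $\psi=0$. If $\sigma_\infty<0$, take $\lambda=1$ and use the theorem of Kazdan and Warner [KW, §10]: on a compact surface, $\Delta\psi=Ke^\psi-C$ has a smooth solution whenever $C>0$ is constant and $K\ge0$ is smooth and not identically zero. The solution is unique by the maximum principle, hence rotation-invariant.

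We prove surjectivity one component at a time. The first component of the linearisation is $-\mathbb L_{FS}\dot b-\dot a\theta-\int\dot q\,d\mu$. This is onto, because the invariant kernel of $\mathbb L_{FS}$ is spanned by $1$ and $\theta$.

The variables $\dot u,\dot\lambda$ and the mean-zero part of $\dot q$ affect only the second component. Write $\dot u=u'+\dot\psi\xi_*$ with $u'$ valued in $\mathfrak t$. For $\zeta\in\mathfrak t$, the linearisation of (5) is
$$2E(\Delta_{FS}u',\zeta)-(\dot\tau,\zeta),$$
which can be prescribed arbitrarily. With $u'$ and $\dot\tau$ now fixed, the remaining terms for $\zeta=\xi_*$ are
$$2E_*\Delta_{FS}\dot\psi-c'\gamma^d\big(d\,\lambda\,\dot\psi+\dot\lambda\big).$$
If $\lambda=1$, this operator is invertible in $\dot\psi$. If $\lambda=0$, choose $\dot\lambda$ to match the mean and then invert $\Delta_{FS}$.

Finally, $\dot r$ affects only the third component, and can be chosen to prescribe it. ∎

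We now solve $\Psi=0$ as a power series in $(s,\varepsilon)$. Suppose a polynomial $\mathbf x(s,\varepsilon)$ with constant term $\mathbf x_0$ solves it modulo terms of degree $\ge j$, where $j\ge1$. Adding a homogeneous polynomial of degree $j$ changes the degree $j$ error by its image under the linearisation. By Lemma 6 we can remove that error. Borel's lemma then gives a smooth family $\mathbf x(s,\varepsilon)$ with
$$\Psi(s,\varepsilon;\mathbf x(s,\varepsilon))=O\big((|s|+|\varepsilon|)^\infty\big)\quad\text{in every }C^j(N).\tag{7}$$

The manifold $Z_0$ has an additional circle action, in which $\xi$ acts on $p\in X_0$ alone. The map $\Psi(0,\varepsilon;\cdot)$ is equivariant for it, and $\mathbf x_0$ is invariant. By averaging the coefficient of $\varepsilon^j$ at each stage, we arrange that $\mathbf x(0,\varepsilon)$ is invariant under this circle too.

### Step 4. Solving $s^{2d}=\varepsilon\lambda$

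Consider metrics on $Z_0$ invariant under $\mathbb T$ and the additional circle. Let $f$ be the potential of that circle, projected orthogonally to the constants and the potentials of $\mathbb T$. By (F3), $\langle S,f\rangle$ depends only on $k$. We compute it in two ways.

For the metric used in the proof of Theorem A,
$$f=h_k-\frac{\langle h_k,H\rangle}{\|H\|^2}H,$$
and the coefficient of $H$ is $O(k^{-2})$. By (2) and (3),
$$\langle S,f\rangle=-\sigma(k)\big(2+O(k^{-2})\big).$$

For the metric given by $\mathbf x(0,\varepsilon)$, equation (7) says
$$S(\Omega)=S_0+\varepsilon\ell+c\,\varepsilon\lambda(0,\varepsilon)\,\gamma^dh^\perp+O(\varepsilon^\infty).$$
As $\varepsilon\to0$, the volume form multiplied by $\varepsilon$ tends to $d\mu\,dA$. The span of the constants and the potentials of $\mathbb T$ tends to $\mathcal P\oplus\mathbb R\theta$, so $f\to h^\perp$. Since $f$ is orthogonal to $S_0+\varepsilon\ell$,
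$$\langle S,f\rangle=\lambda(0,\varepsilon)\big(C_0+o(1)\big)+O(\varepsilon^\infty),$$
where $C_0=c'\int\gamma^d\,dA>0$ is evaluated at $\mathbf x_0$.

The function $-\sigma(1/\varepsilon)$ is rational and positive for small $\varepsilon>0$. Comparing the two computations, there is an integer $l\ge1$ with $\lambda(0,\varepsilon)\ge\varepsilon^l$ for small $\varepsilon>0$.

Since $\lambda$ is smooth, $s^{2d}-\varepsilon\lambda(s,\varepsilon)$ is negative at $s=\varepsilon^{l+1}$ and positive at $s=\varepsilon^{1/(4d)}$. Choose a zero $s(\varepsilon)$ between these values. By (7), we obtain $\mathbb T$-invariant Kähler metrics $\Omega_\varepsilon\in2\pi c_1(\mathcal L_k)$ on $Z_{s(\varepsilon)}$ with
$$S(\Omega_\varepsilon)=\ell_\varepsilon+O(\varepsilon^\infty)\quad\text{in every }C^j,\tag{8}$$
where $\ell_\varepsilon$ is a real potential of an element of $\hat{\mathfrak t}$.

### Step 5. An exact solution

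Call a quantity *moderate* if it is bounded by a fixed power of $1/\varepsilon$. Pull $\Omega_\varepsilon$ back to the fixed complex manifold $\mathcal X$ by $p\mapsto s\cdot p$. In the projective embedding, this map is a diagonal matrix whose entries are powers of $s$, and $s\ge\varepsilon^{l+1}$. So the map and its inverse have moderate $C^j$ norms for each $j$.

Consequently, relative to a fixed metric on $\mathcal X$, both $\Omega_\varepsilon$ and its inverse have moderate $C^j$ norms, and (8) still holds. Norms defined by $\Omega_\varepsilon$ and by the fixed metric agree up to moderate factors. We write $\lesssim$ for an inequality up to such a factor.

Let $\mathcal K$ be the space of real $\Omega_\varepsilon$-potentials of $\hat{\mathfrak t}$, including the constants. We claim that
$$\|\varphi\|_{L^2}\lesssim\|\mathcal D\varphi\|_{L^2}\qquad\text{for real invariant }\varphi\perp\mathcal K.\tag{9}$$
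The operator $\bar\partial$ on vector fields of $\mathcal X$ does not depend on $\varepsilon$. Its elliptic estimate gives a holomorphic field $W$ with
$$\|\operatorname{grad}\varphi-W\|\lesssim\|\mathcal D\varphi\| .$$
For each $\alpha$ in a fixed basis of holomorphic $1$-forms, integration by parts gives $\int\alpha(\operatorname{grad}\varphi)\,\Omega_\varepsilon^{n+1}=0$. So the constants $\alpha(W)$ satisfy $|\alpha(W)|\lesssim\|\mathcal D\varphi\|$. By (F1) we may therefore choose $W$ to have a potential, keeping the estimate. By averaging, we may also take $W$ to be $\mathbb T$-invariant.

Lemma 4 now gives $W=\operatorname{grad}g$ with $g\in\mathcal K\otimes\mathbb C$. After adjusting $g$ by a constant, the Poincaré inequality gives $\|\varphi-g\|\lesssim\|\mathcal D\varphi\|$. Since $\varphi\perp g$, this proves (9).

For invariant $\varphi\in C^{4,\alpha}$ and $g\in\mathcal K$, consider
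$$\mathcal F(\varphi,g)=S(\Omega_\varepsilon+i\partial\bar\partial\varphi)-(\ell_\varepsilon+g)-\big(\operatorname{grad}(\ell_\varepsilon+g)\big)(\varphi).$$
Its zeros give extremal metrics. By (8), $\mathcal F(0)=O(\varepsilon^\infty)$. By (F4) and (8), its linearisation at $0$ differs by an operator of norm $O(\varepsilon^\infty)$ from
$$(\varphi,g)\mapsto-\operatorname{Re}\mathbb L\varphi-g .$$

The operator $\operatorname{Re}\mathbb L$ is self-adjoint and elliptic, with quadratic form $\|\mathcal D\varphi\|^2$. Its Schauder constants are moderate: on balls whose radius is a sufficiently high power of $\varepsilon$, the rescaled metric is uniformly close to a Euclidean one. Together with (9), this gives the linearisation of $\mathcal F$ a right inverse of moderate norm on invariant $C^{0,\alpha}$ functions.

The local formula for scalar curvature shows that $D^2\mathcal F$ is moderate on a ball whose radius is a fixed power of $\varepsilon$. So there is a moderate $B\ge1$ that bounds both the right inverse and $D^2\mathcal F$ on the ball of radius $1/B$. For small $\varepsilon$ we have $\|\mathcal F(0)\|<1/(4B^3)$, and the contraction mapping theorem gives a zero of $\mathcal F$. It is smooth by elliptic regularity. This proves Theorem C. ∎

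## 6. Both signs occur

Fix a small rational $\delta>0$. Let $P$ be the square $[-1,1]^2$ with the corners $\pm(1,1)$ cut off at size $\delta$ and the corners $\pm(1,-1)$ cut off at size $2\delta$. The corresponding polarised toric surface $X_0$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at its four fixed points.

By [APS, Theorem 2.1], the blow-up of an extremal toric manifold at fixed points is extremal when the exceptional divisors have any prescribed ratio of sizes and are sufficiently small. Since $P=-P$, the Futaki invariant vanishes. So $X_0$ is cscK.

Let $\mathcal X^\circ$ be the blow-up of $\mathbb P^1\times\mathbb P^1\times\mathbb C_t$ along the four disjoint sections
$$(y_1,y_2)=(0,t),\quad(0,\infty),\quad(\infty,0),\quad(\infty,\infty),$$
polarised with the same coefficients. Its central fibre is $X_0$. Its general fibre $X$ has connected automorphism group $\mathbb C^*$, acting on $y_1$. For each $j\in\mathbb Z$, the field
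$$\xi=j\,y_1\partial_{y_1}+y_2\partial_{y_2}+t\partial_t$$
makes $\mathcal X^\circ$ a test configuration. Its compactification $\mathcal X^{(j)}$ satisfies (D).

In the moment coordinates $x_1,x_2$ on $P$, we have $\mathcal P=\langle1,x_1\rangle$ and $h=jx_1+x_2+\text{const}$. Donaldson's integration by parts formula [D, §3.3] states that
$$\int_{\partial P}f-\int_PSf=\int_P\sum_{a,b}\langle\partial x_a,\partial x_b\rangle\,\frac{\partial^2f}{\partial x_a\partial x_b},$$
where $\partial P$ carries the lattice length measure. Taking $f=x_ax_b$ gives
$$2\operatorname{Area}(P)\,E(x_a,x_b)=\int_{\partial P}x_ax_b-S_0\int_Px_ax_b .$$

Cutting a corner at size $\alpha$ shortens the boundary by $\alpha$ near that corner. Therefore
$$\int_{\partial P}x_1x_2=2\delta+O(\delta^2),\qquad\int_Px_1x_2=O(\delta^2).$$
It follows that
$$h^\perp=x_2+O(\delta^2)\,x_1,\qquad E(x_1,x_2)=\tfrac\delta4+O(\delta^2),\qquad E(x_a,x_a)=\tfrac13+O(\delta).$$
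Hence
$$\sigma_\infty=\tfrac13+O(\delta)+j\big(\tfrac\delta4+O(\delta^2)\big),$$
with error terms independent of $j$.

For $j\ge0$, the threefold $\mathcal X^{(j)}$ has no extremal metric in $c_1(\mathcal L_k)$ for $k\gg0$. For $j\ll0$, it has one for all $k\gg0$. Thus extremal metrics on the total space of a destabilising test configuration, as envisaged in [SS], do exist. Their existence depends on the $\mathbb C^*$-action, and not only on $X$ and $X_0$.
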